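\documentclass{elsart}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}
\begin{frontmatter}
\title{Upper bounds on the stop and gluino masses from SO(10) Yukawa unification and vacuum stability at $\mu>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Yukawa unification in the MSSM at large $\tan\beta$ and $\mu>0$, allowing SO(10) $D$-terms, Higgs-sfermion splitting and $A_0$ of arbitrary size. From the one-loop renormalization group equations and the gluino and chargino corrections to the bottom mass, we derive an inequality that every unified solution with an absolutely stable tree-level vacuum must obey. The parameters $m_{16}$, $m_{10}$, $A_0$ and $\mu$ do not appear in it. With the measured couplings, it requires the left-handed stop to be lighter than 50 TeV. It also requires the running gluino mass to be below 1 TeV for non-negative $D$-terms and, under a mild condition on the stau mass, below 1.9 TeV for negative ones. Neither the Higgs mass nor dark matter is used. At this order a gluino of 2.2 TeV or more leaves no solution in either case. For non-negative $D$-terms and a 2.2 TeV gluino, the bottom and tau couplings miss each other by at least 4\%. Unification at $\mu>0$ therefore needs either a metastable vacuum or further corrections of this size.
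\end{abstract}
\end{frontmatter}

\section{Introduction}
In the simplest SO(10) models the third family takes its masses from one coupling, so that $y_t=y_b=y_\tau$ at the GUT scale $M_G$. Whether this agrees with experiment depends on the sparticle spectrum, through $\tan\beta$-enhanced corrections to the bottom mass~\cite{HRS}. A negative correction of 10--20\% is needed~\cite{Elor,BOP}. For $\mu>0$ the gluino loop is positive, so the chargino loop must first cancel it and then supply the whole effect.

Ramage~\cite{Ramage} examined the soft terms suggested by SO(10) breaking, which are described by
\[
m_{16},\quad m_{10},\quad D^2,\quad m_{1/2},\quad A_0,\quad \tan\beta .
\]
He took $\mu>0$, $A_0=0$, $\tan\beta=50$, $0.75\le m_{10}/m_{16}\le1.25$ and $|D^2|\le(0.4\,m_{16})^2$. Electroweak symmetry breaking and the relic density changed greatly across this range, but the Yukawa couplings never unified, and this was left as the outstanding problem. It is this conclusion that we strengthen here.

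Wider scans do find unification, near $A_0\simeq-2m_{16}$ with $m_{1/2}\ll m_{16}$~\cite{BDR,Auto}. $D$-terms alone reach 8\%, while a splitting confined to the Higgs doublets gives exact unification~\cite{BKS}. The gluino is light in these solutions, but the known limits on its mass depend on the range scanned. For $m_{16}\le30$ TeV, Ref.~\cite{BRS} finds exact unification up to $m_{\tilde g}\simeq1.4$ TeV. Fits that include the Higgs mass allow 2 TeV at $m_{16}=20$ TeV and 2.8 TeV at $m_{16}=30$ TeV~\cite{Raby}. The closest model-independent work is that of Elor, Hall, Pinner and Ruderman~\cite{Elor}, who bound the stop mass by imposing $\mu\lesssim1$ TeV from dark matter and note that part of their parameter space is metastable. Since the threshold corrections do not decouple, none of these results excludes solutions with larger $m_{16}$ and $\mu$.

We show that vacuum stability closes off this unbounded region. It limits the chargino loop to a fixed multiple of $y_t^3$, which falls as the sparticles become heavier, whereas the correction needed for unification does not fall. We make no restriction on the size of $m_{16}$, $m_{10}$, $D^2$, $A_0$ or $\mu$, and we require only
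\begin{equation}\label{unif}
y_b=y_\tau\le y_t\qquad\mbox{at }M_G=2\times10^{16}\mbox{ GeV},
\end{equation}
which includes full unification.

Our approximations are the following. Parameters are real, with $\mu>0$ and $M_3>0$. We set $\sin\beta=1$ and neglect the weak scale against the squark masses. The one-loop MSSM renormalization group equations (RGEs)~\cite{MV} are used with third-family Yukawa couplings and, as in~\cite{Ramage}, without neutrino couplings. We match to the low-energy theory at the mass of the left-handed stop.

Section~\ref{masses} bounds the sbottom mass, which controls the gluino loop. Section~\ref{couplings} bounds the Yukawa couplings and the stop mixing. In Section~\ref{loops} we bound the chargino loop and combine these results into one inequality. Section~\ref{inputs} lists the inputs, Section~\ref{results} gives the mass limits and their uncertainties, and Section~\ref{summary} concludes.

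\section{SO(10) Breaking and the Squark Masses}\label{masses}
Let $m_Q$, $m_U$, $m_D$, $m_L$, $m_E$ be the third-family soft masses and write $d=g_{10}^2D^2$. The boundary conditions at $M_G$ are~\cite{KM}
\begin{gather}
m_Q^2=m_U^2=m_E^2=m_{16}^2+d,\qquad m_D^2=m_L^2=m_{16}^2-3d,\nonumber\\
m_{H_1}^2=m_{10}^2+2d+\delta_H,\qquad m_{H_2}^2=m_{10}^2-2d-\delta_H ,
\end{gather}
where $\delta_H$ allows for the extra Higgs splitting of~\cite{BDR}. We distinguish two cases.
\begin{itemize}
\item \textbf{Case I:} $d\ge0$ and $\delta_H\ge0$. The first two families may have their own $m_{16}$. This is the sign of splitting that helps electroweak symmetry breaking when the Yukawa couplings unify~\cite{MOP}.
\item \textbf{Case II:} $d<0$ and $\delta_H=0$, with a common $m_{16}$. Here we also assume that $m_E\le m_{\tilde e_R}$ at low energy, i.e.\ that the tau Yukawa coupling lowers the stau mass.
\end{itemize}
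Of the electroweak gauginos we ask only that $3g_2^2M_2^2\ge g_1^2M_1^2$ at all scales, which holds for a universal $m_{1/2}$.

We measure the renormalization scale $Q$ by $\ell=\ln(Q^2/m_Q^2)/16\pi^2$, with $\ell=\ell_G$ at $M_G$. The gauge couplings are
\begin{equation}
g_a^2(\ell)=\frac{g_a^2(0)}{x_a(\ell)},\qquad x_a=1-b_a\,g_a^2(0)\,\ell,\qquad b_a=\left(\tfrac{33}{5},1,-3\right).
\end{equation}
As in the construction of RG invariants~\cite{CDSW}, we form combinations from which the Yukawa and gluino terms cancel:
\begin{align}
\Lambda&=2m_Q^2-m_U^2-m_D^2,\nonumber\\
\Theta&=5m_Q^2-4m_U^2-m_D^2-(m_{H_1}^2-m_{H_2}^2)-\tfrac12(m_{\tilde e_R}^2-m_E^2).
\end{align}
With $\mathcal S={\rm Tr}(Ym^2)$, their RGEs are
\begin{align}
\frac{{\rm d}\Lambda}{{\rm d}\ell}&=-6g_2^2M_2^2+\tfrac65g_1^2M_1^2+\tfrac25g_1^2\mathcal S,\nonumber\\
\frac{{\rm d}\Theta}{{\rm d}\ell}&=-15g_2^2M_2^2+\tfrac{21}5g_1^2M_1^2+\tfrac52g_1^2\mathcal S,
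\qquad \frac{{\rm d}\mathcal S}{{\rm d}\ell}=\tfrac{33}5g_1^2\mathcal S .
\end{align}
At $M_G$ we have $\Lambda=4d$, $\Theta=-2\delta_H$ and $\mathcal S=-4d-2\delta_H$.

In case I, $\Lambda$ starts non-negative and grows towards low energy. Hence $m_U^2+m_D^2\le2m_Q^2$.

In case II, $\int_0^{\ell_G}g_1^2\mathcal S\,{\rm d}\ell=-4\sigma d$, where $\sigma=\frac5{33}[1-x_1(\ell_G)]$ is below $0.085$ for $m_Q\ge1$ TeV. The terms proportional to $d$ in $\Lambda(0)$ and $\Theta(0)$ are $(4+\frac85\sigma)d$ and $10\sigma d$. They cancel in $\Theta-\xi\Lambda$ for $\xi=10\sigma/(4+\frac85\sigma)<0.21$, and the remaining gaugino term is non-negative. Thus
\[
(5-2\xi)m_Q^2-(4-\xi)m_U^2-(1-\xi)m_D^2\ \ge\ (m_{H_1}^2-m_{H_2}^2)+\tfrac12(m_{\tilde e_R}^2-m_E^2).
\]
The right-hand side is positive, since $m_{H_1}^2-m_{H_2}^2\simeq m_{A^0}^2>0$. As $(5-2\xi)/(1-\xi)<6$, we obtain at the matching scale
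\begin{equation}\label{sbottom}
m_D^2\le b\,m_Q^2,\qquad b=2\ \mbox{(case I)},\qquad b=6\ \mbox{(case II)}.
\end{equation}
The gluino loop therefore cannot be removed by making the right-handed sbottom heavy.

\section{Couplings at the Stop Scale}\label{couplings}
\subsection{Running of the Yukawa Couplings}
Put $Y_i=y_i^2$, $u=Y_t/Y_b-1$ and $w=Y_b/Y_\tau$. Let a dot denote $-{\rm d}/{\rm d}\ell$, the derivative towards low energy. The RGEs give
\begin{align}
\dot Y_t&=Y_t(\gamma_t-6Y_t-Y_b),\label{Yt}\\
\dot u&=\tfrac25g_1^2(1+u)+Y_t\,(1/w-5u),\label{udot}\\
\dot w&=w(\gamma-Y_t)-3Y_b(w-1),\label{wdot}
\end{align}
where $\gamma_t=\frac{16}3g_3^2+3g_2^2+\frac{13}{15}g_1^2$ and $\gamma=\frac{16}3g_3^2-\frac43g_1^2$. We will also want to know by how much unification fails, so we relax Eq.~\ref{unif} to
\begin{equation}\label{eps}
y_\tau=(1+\epsilon)\,y_b,\qquad y_b\le y_t\qquad\mbox{at }M_G,\qquad \epsilon\ge0 .
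\end{equation}

Since $\dot u>0$ at $u=0$, we have $Y_b\le Y_t$ at all scales. Integrating Eq.~\ref{Yt} upwards from $\ell=0$ then gives $Y_t\le\bar Y$, where
\begin{gather}
\bar Y=\frac{Y_t(0)\,E}{\Delta},\qquad E=x_3^{-16/9}x_2^{3}\,x_1^{13/99},\nonumber\\
\Delta(\ell)=1-7Y_t(0)\int_0^\ell E\,{\rm d}\ell' .
\end{gather}
This is the familiar closed-form solution~\cite{IL} with $Y_b$ replaced by $Y_t$. For all the couplings used below, $\Delta>0$ and $\gamma>1>\bar Y$ on the whole interval.

Let $w_*$ solve $\dot w_*=w_*(\gamma-\bar Y)-3\bar Y(w_*-1)$ with $w_*(\ell_G)=1$. Because $\gamma>\bar Y$, we have $w_*\ge1$. The difference $\eta=(1+\epsilon)^2w-w_*$ vanishes at $\ell_G$, and by Eq.~\ref{wdot}
\[
\dot\eta\ \ge\ (\gamma-Y_t-3Y_b)\,\eta+(\bar Y-Y_t)\,w_*+3(\bar Y-Y_b)(w_*-1).
\]
The last two terms are non-negative, so $\eta\ge0$. The equation for $w_*$ is linear, with integrating factor $\exp\int_0^\ell(\gamma-4\bar Y)\,{\rm d}\ell'=x_3^{16/9}x_1^{20/99}\Delta^{4/7}$. Solving it, we find at the matching scale
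\begin{gather}
\frac{y_b}{y_\tau}\ \ge\ \frac{R}{1+\epsilon},\label{ratio}\\
R^2=\Big[x_3^{16/9}x_1^{20/99}\Delta^{4/7}\Big]_{\ell_G}+3Y_t(0)\int_0^{\ell_G}x_2^3\,x_1^{1/3}\,\Delta^{-3/7}\,{\rm d}\ell .\nonumber
\end{gather}

We also need an upper bound on $y_b$. Whenever $w\ge1$ we have $\dot w\le\gamma w$, so $w\le[x_3^{16/9}x_1^{20/99}]_{\ell_G}$. This is below $3.8$ for $m_Q\ge1$ TeV. Define $u_*$ by
\[
1+u_*=\exp\Big(\tfrac25\int_\ell^{\ell_G}g_1^2\,{\rm d}\ell'\Big)\le x_1(\ell_G)^{-2/33}<1.052 .
\]
Wherever $u\le u_*$, the last term of Eq.~\ref{udot} is positive and $(1+u)/(1+u_*)$ increases. This ratio starts at or above one and so cannot fall below one. At the matching scale, therefore,
\begin{equation}\label{yb}
y_b\le x_1(\ell_G)^{1/33}\,y_t .
\end{equation}

\subsection{Stability of the Electroweak Vacuum}
Take real values for the neutral component $h$ of the light Higgs doublet and for stops $\tilde t_L$, $\tilde t_R$ of one colour. The mass term of $h$ is of order $M_Z^2$ and can be dropped. With $X_t=A_t-\mu\cot\beta$ and a suitable choice of signs, the tree-level potential is
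\begin{align}
V={}&m_Q^2\tilde t_L^2+m_U^2\tilde t_R^2-2y_t|X_t|\,h\tilde t_L\tilde t_R+y_t^2\big(h^2\tilde t_L^2+h^2\tilde t_R^2+\tilde t_L^2\tilde t_R^2\big)\nonumber\\
&+\frac{g_3^2}6(\tilde t_L^2-\tilde t_R^2)^2+\frac{g_2^2}8(h^2-\tilde t_L^2)^2+\frac{3g_1^2}{40}\Big(h^2+\tfrac13\tilde t_L^2-\tfrac43\tilde t_R^2\Big)^2 .
\end{align}
Absolute stability requires $V\ge0$. It is known that the dangerous directions are not $D$-flat, especially for unequal stop masses~\cite{CLM,LeMouel}. We need a closed-form condition valid for every ratio $r=m_U/m_Q$, and we obtain it from the ray
\[
\tilde t_R^2=\chi^2,\qquad \tilde t_L^2=r\chi^2,\qquad h^2=a\chi^2,\qquad a=\tfrac32(1+r).
\]
Along this ray
\begin{gather*}
V=m_Q^2\,r(1+r)\chi^2-2y_t|X_t|\sqrt{ar}\,\chi^3+\big[y_t^2a(1+r)+n(r)\big]\chi^4,\\
n(r)=y_t^2r+\frac{g_3^2}6(1-r)^2+\frac{g_2^2}{32}(3+r)^2+\frac{g_1^2}{480}(1+11r)^2 .
\end{gather*}
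The discriminant of $V/\chi^2$ must not be positive, which gives
\[
X_t^2\le(m_Q+m_U)^2\left[1+\frac{2n(r)}{3y_t^2(1+r)^2}\right].
\]
Moreover,
\[
n(0)(1+r)^2-n(r)=\Big(\tfrac23g_3^2+\tfrac38g_2^2-\tfrac1{24}g_1^2-y_t^2\Big)r+\tfrac14(g_2^2-g_1^2)\,r^2 ,
\]
and both coefficients are positive for the couplings used below. The bracket is thus largest at $r=0$. For $\mu>0$ we have $-A_t\le|X_t|$, so
\begin{equation}\label{stable}
-A_t\le\kappa\,(m_Q+m_U),\qquad \kappa^2=1+\frac1{y_t^2}\Big(\frac{g_3^2}9+\frac{3g_2^2}{16}+\frac{g_1^2}{720}\Big).
\end{equation}
Numerically $\kappa\simeq1.14$. For $m_U\ll m_Q$ this is stronger by a factor of $1.5$ than the $D$-flat condition $A_t^2\le3(m_Q^2+m_U^2)$.

\section{$\tan\beta$-enhanced Corrections to the Bottom Mass}\label{loops}
Let hats denote the $\overline{\rm DR}$ couplings of the low-energy theory at the scale $m_Q$. We keep the two loops~\cite{HRS} discussed in~\cite{Ramage}. The matching conditions are then $\hat y_t=y_t$, $\hat y_\tau=y_\tau\cos\beta$ and
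\begin{align}
\hat y_b=\hat y_\tau\frac{y_b}{y_\tau}+\frac{y_b\,\mu}{16\pi^2}\Big[&\tfrac83g_3^2M_3\,I(m_Q^2,m_D^2,M_3^2)\nonumber\\
&+y_t^2A_t\,I(m_Q^2,m_U^2,\mu^2)\Big].\label{match}
\end{align}
The loop function is
\begin{equation}
I(a_1,a_2,a_3)=\int_0^\infty\frac{s\,{\rm d}s}{(s+a_1)(s+a_2)(s+a_3)} .
\end{equation}
It is positive and decreases in each argument.

\subsection{The Chargino Loop}
Put $m=\mu/m_Q$. By Eq.~\ref{stable},
\begin{equation}\label{fdef}
-\mu A_t\,I(m_Q^2,m_U^2,\mu^2)\le\kappa f(r,m),\qquad f=m(1+r)\,I(1,r^2,m^2).
\end{equation}
We now eliminate $r$. Define
\begin{equation}
F(m)=\frac{m\ln m^2}{m^2-1},\qquad \phi(m)=F-mF'=\frac{2m\,(1-m^2+m^2\ln m^2)}{(1-m^2)^2}.
\end{equation}
Partial fractions give
\begin{equation}\label{average}
f(r,m)=\frac{F(m)-rF(m/r)}{1-r}=\frac1{1-r}\int_r^1\phi(m/\rho)\,{\rm d}\rho .
\end{equation}
The loop for split stops is thus an average of the loop for degenerate stops, $\phi(m)=f(1,m)$.

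Substituting $s=e^{2\omega}$ in $f(1,m)$, we find
\[
\phi(m)=\int_{-\infty}^{\infty}\frac{1}{\cosh(\omega-\ln m)}\,\frac{2e^{3\omega}}{(1+e^{2\omega})^2}\,{\rm d}\omega .
\]
A convolution of log-concave functions is log-concave~\cite{Prekopa}, so $\phi$ rises to a single maximum and then falls. The maximum is $\phi_*=1.132$, at $m_*\simeq2.12$.

In Eq.~\ref{average}, replace $\phi(m/\rho)$ by $\phi(\min\{m/\rho,m_*\})$, which is no smaller. The new integrand does not increase with $\rho$. Its average between $r$ and $1$ is therefore at most its average over $[0,1]$, whether $r<1$ or $r\ge1$. Evaluating that average gives, for all $r$,
\begin{equation}\label{fbar}
f(r,m)\le\bar f(m)=\begin{cases}F(m)+c\,m,& m\le m_*,\\ \phi_*,& m\ge m_*,\end{cases}
\end{equation}
where $c=-F'(m_*)=0.104$.

The gluino loop is linear in $\mu$, so to eliminate $\mu$ we need
\begin{equation}
\Phi(p)=\max_{m\ge0}\,[\bar f(m)-p\,m].
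\end{equation}
The function $\bar f$ has a continuous derivative, and it is concave because $F''=-\phi'/m\le0$ below $m_*$. Hence $\Phi$ is given parametrically by
\begin{equation}\label{param}
\Phi=\phi(m),\qquad p=c+\frac{F(m)-\phi(m)}m,\qquad 0<m\le m_* .
\end{equation}
It is positive and decreases from $\Phi(0)=\phi_*$.

\subsection{The Condition for Unification}
We insert Eqs.~\ref{sbottom}, \ref{ratio}, \ref{fdef} and~\ref{fbar} into Eq.~\ref{match} and maximize over $\mu$. Since $\Phi>0$, we may then replace $y_b$ by its bound in Eq.~\ref{yb}. This gives our main result. \emph{Every solution that satisfies Eq.~\ref{eps} and has a stable tree-level vacuum obeys}
\begin{equation}\label{master}
\frac{\hat y_\tau R}{1+\epsilon}-\hat y_b\ \le\ K\,\Phi(p),
\end{equation}
\emph{where, with $z=M_3/m_Q$,}
\begin{equation}\label{Kp}
K=\frac{\kappa\,x_1(\ell_G)^{1/33}\,\hat y_t^3}{16\pi^2},\qquad p=\frac{8g_3^2}{3\kappa\hat y_t^2}\;z\,I(1,b,z^2).
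\end{equation}
For exact unification this reads
\begin{equation}\label{nu}
\nu\equiv\frac{\hat y_\tau R-\hat y_b}{K}\ \le\ \Phi(p)\ \le\ 1.132 .
\end{equation}
The number $\nu$ is fixed by the low-energy couplings at the scale $m_Q$. The outer inequality uses only the sign of the gluino loop, so it holds for any pattern of soft masses.

\section{Inputs and Constraints}\label{inputs}
No scan or spectrum generator is used. The numbers below come from evaluating the formulae above, with Simpson's rule for the two integrals.
\begin{itemize}
\item \textbf{Standard Model couplings}\newline
We take the $\overline{\rm MS}$ values of Huang and Zhou~\cite{HZ} at $10^5$, $10^8$ and $10^{12}$ GeV. Values at 1--30 TeV follow by stepping the Standard Model RGEs down from $10^5$ GeV. Continuing to 173.1 GeV reproduces their entries there to 0.1\%. After conversion to $\overline{\rm DR}$~\cite{MVscheme} we obtain Table~\ref{tab1}.
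\item \textbf{Range of masses}\newline
We consider $1\mbox{ TeV}\le m_Q\le10^{9}$ TeV. For the gluino bound we also assume $M_3\le10\,m_Q$. Beyond this, the gluino correction to $m_Q^2$ is many times $m_Q^2$ itself.
\item \textbf{Gluino searches}\newline
ATLAS excludes gluinos below 2.44 (2.35) TeV if they decay through off-shell stops (sbottoms) to a light neutralino~\cite{ATLAS}. We use $m_{\tilde g}\ge2.2$ TeV as a benchmark.
\end{itemize}

\begin{table}[htb]
\begin{center}
\begin{tabular}{|l|rrrrrrr|}
\hline
$m_Q$/TeV&1&3&10&30&100&$10^5$&$10^9$\\ \hline
$g_1^2$&0.2186&0.2214&0.2246&0.2275&0.2309&0.252&0.287\\
$g_2^2$&0.4086&0.4016&0.3942&0.3875&0.3806&0.345&0.307\\
$g_3^2$&1.1175&1.0054&0.9061&0.8313&0.7625&0.518&0.363\\
$\hat y_t$&0.8433&0.8038&0.7665&0.7367&0.7076&0.587&0.488\\
$100\,\hat y_b$&1.370&1.287&1.210&1.149&1.091&0.861&0.685\\
$100\,\hat y_\tau$&1.012&1.017&1.022&1.024&1.026&1.023&0.996\\ \hline
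$\Delta(\ell_G/2)$&0.452&0.494&0.537&0.572&0.608&0.767&0.905\\
$\Delta(\ell_G)$&0.261&0.302&0.345&0.382&0.422&0.618&0.826\\
$R$&1.588&1.526&1.467&1.420&1.375&1.198&1.073\\
$\kappa$&1.133&1.136&1.139&1.142&1.146&1.164&1.188\\
$100\,K$&0.420&0.365&0.317&0.283&0.252&0.147&0.087\\ \hline
$\nu$&0.566&0.728&0.910&1.080&1.273&2.48&4.4\\ \hline
\end{tabular}
\end{center}
\caption{\emph{Standard Model $\overline{\rm DR}$ couplings and the quantities entering Eq.~\ref{nu}.}\label{tab1}}
\end{table}

\section{The Allowed Parameter Space}\label{results}
We first take the low-energy theory to be the Standard Model. Table~\ref{tab1} shows that $\nu$ is nearly linear in $\ln m_Q$, with successive slopes $0.15$, $0.15$, $0.15$, $0.16$, $0.17$ and $0.21$. Every entry satisfies
\begin{equation}\label{line}
\nu>0.90+0.15\,\ln\frac{m_Q}{10\mbox{ TeV}}
\end{equation}
by at least $0.008$. Between the entries we interpolate. Below 100 TeV the curvature changes $\nu$ by only about $0.001$, and above 100 TeV it is already well beyond $1.132$. Eqs.~\ref{nu} and~\ref{line} then give $m_Q\le47$ TeV, or in round numbers
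\begin{equation}\label{stopbound}
m_Q<50\mbox{ TeV}.
\end{equation}

In this range the prefactor of $p$ in Eq.~\ref{Kp} exceeds $3.55$. At each $m_Q$, Eqs.~\ref{nu} and~\ref{line} therefore give an upper limit on $zI(1,b,z^2)$, and this limit never exceeds $0.26$. The function $zI(1,b,z^2)$ has a single maximum, by the convolution argument used for $\phi$. At $z=10$ it equals $0.333$ for $b=2$ and $0.266$ for $b=6$. Only the branch at small $z$ is therefore allowed.

\begin{table}[htb]
\begin{center}
\begin{tabular}{|l|rrrrrrr|}
\hline
$m$&0.35&0.5&0.7&0.8&0.9&1.2&2.12\\
$\Phi$&0.564&0.717&0.864&0.918&0.963&1.055&1.132\\
$p$&0.886&0.518&0.269&0.196&0.143&0.054&0\\ \hline
$m_Q$/TeV&1.06&2.96&7.85&11.3&15.2&28.1&47\\
$M_3^{\max}$/TeV, case I&0.49&0.69&0.89&0.92&0.90&0.61&0\\
$M_3^{\max}$/TeV, case II&1.25&1.47&1.78&1.81&1.76&1.19&0\\ \hline
\end{tabular}
\end{center}
\caption{\emph{The boundary of the allowed region, traced with Eq.~\ref{param}. We obtain $m_Q$ by equating $\Phi$ to the right-hand side of Eq.~\ref{line}, and $M_3^{\max}=z\,m_Q$ from $zI(1,b,z^2)=p/3.55$.}\label{tab2}}
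\end{table}

The boundary is traced in Table~\ref{tab2}. Raising $m_Q$ at first makes room for a heavier gluino, as the scans found. Beyond about 11 TeV the trend reverses, because the chargino loop has less and less to spare. The running gluino mass at the stop scale thus has an absolute upper limit:
\begin{equation}\label{gluinobound}
M_3<1\mbox{ TeV}\quad\mbox{(case I)},\qquad M_3<1.9\mbox{ TeV}\quad\mbox{(case II)}.
\end{equation}

To compare with the LHC we must allow for the gluino in the running below $m_Q$. At one loop it lowers $1/g_3^2(m_Q)$ by $4\ln(m_Q/m_{\tilde g})/16\pi^2$. The resulting shift $\delta g_3^2$ multiplies the quark Yukawa couplings by $\exp(-8\int\delta g_3^2\,{\rm d}\ln Q/16\pi^2)$. A pole mass of 2.2 TeV corresponds to $M_3(m_{\tilde g})\simeq2.0$ TeV, and $M_3$ then runs as $(g_3^2)^{9/5}$~\cite{GR}. We lower the resulting $M_3(m_Q)$ by a further 10\% as an allowance for squark thresholds, which can only weaken the bound.

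\begin{table}[htb]
\begin{center}
\begin{tabular}{|l|rrrr|}
\hline
$m_Q$/TeV&3&10&30&100\\ \hline
$M_3$/TeV (rounded down)&1.7&1.5&1.3&1.1\\
$g_3^2$&1.0134&0.9387&0.8797&0.8232\\
$\hat y_t$&0.8037&0.7655&0.7340&0.7027\\
$100\,\hat y_b$&1.287&1.208&1.145&1.083\\
$R$&1.532&1.492&1.457&1.421\\
$100\,K$&0.365&0.317&0.281&0.248\\ \hline
$\nu$&0.75&1.00&1.24&1.51\\
$\Phi$, case I&0.51&0.80&0.99&1.09\\
$\Phi$, case II&0.68&0.92&1.05&1.11\\ \hline
$\epsilon_{\min}$, case I&5.8\%&4.3\%&4.8\%&7.7\%\\
$\epsilon_{\min}$, case II&1.5\%&1.6\%&3.6\%&7.3\%\\ \hline
\end{tabular}
\end{center}
\caption{\emph{Eq.~\ref{master} with a 2.2 TeV gluino in the low-energy theory. The mismatch at $M_G$ is at least $\epsilon_{\min}=K(\nu-\Phi)/(\hat y_b+K\Phi)$.}\label{tab3}}
\end{table}

Table~\ref{tab3} shows the outcome. The gluino raises $\nu$ by about $0.06\ln(m_Q/m_{\tilde g})$, so Eqs.~\ref{stopbound} and~\ref{gluinobound} were conservative. We find $\nu>\Phi$ in both cases, and in case I the couplings miss by at least 4\%. For $m_Q<3$ TeV the exclusion follows directly from Table~\ref{tab2}.

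A heavier gluino does not restore unification. Raising $m_{\tilde g}$ by up to a factor of $1.6$ lowers $\nu$ by less than $0.03$, which is smaller than every gap in Table~\ref{tab3}. Raising it further violates Eq.~\ref{gluinobound} for all $m_Q<50$ TeV.

These limits need not conflict with the published solutions. The exactly unified point 2 of~\cite{BRS} has $m_{\tilde g}=1375$ GeV, $A_0=-43$ TeV and stops at 3.5 and 5.4 TeV. Eq.~\ref{stable} would require $|A_t|\lesssim10$ TeV. The value of $A_t$ is not listed there, but the estimate $A_t\simeq\Delta(\ell_G)A_0$ gives about $-13$ TeV. This suggests that the point lies in a metastable vacuum.

\subsubsection*{Limitations}
Eq.~\ref{master} is exact within the approximations stated in the Introduction, but the mass limits are sensitive to corrections. A 1\% shift in $y_b/y_\tau$ changes $\nu$ by about $0.05$, and it changes Eqs.~\ref{stopbound} and~\ref{gluinobound} by a factor of about $1.4$. The margins $\epsilon_{\min}$ are therefore the better guide. The following estimates of omitted effects, which are not part of the derivation, should be compared with them.
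\begin{itemize}
\item The errors on $\hat y_b$ and $\hat y_t$ are worth about 1\% in $\epsilon$. Halving $M_G$ lowers $\epsilon_{\min}$ by about 0.5\%.
\item The wino loop adds at most $3g_2^2M_2/(2\kappa y_t^2m_Q)$ to $\Phi$, since $F\le1$. For universal gaugino masses this is at most about 4.6\%, 1.2\% and 0.4\% in $\epsilon$ at $m_Q=3$, 10 and 30 TeV.
\item Leading logarithms lower $\epsilon_{\min}$ by about 1\% for each factor of $e$ in $m_Q/m_{A^0}$. They lower it by about 0.7\% for each factor of $e$ by which the squarks of the first two families are heavier than $m_Q$.
\end{itemize}
We have not computed the two-loop MSSM running, the remaining weak-scale and GUT-scale thresholds, or loop corrections to the potential. In case I each listed effect is smaller than the margin, although several together could approach it. In case II the margin is comparable to the omitted terms, so that exclusion holds only at the order considered here. The bounds do not apply to long-lived metastable vacua or to $\mu M_3<0$~\cite{BOP}.

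\section{Summary and Conclusions}\label{summary}
We have extended the failure of Yukawa unification found in~\cite{Ramage}, for $A_0=0$ and small non-universality, to an analytic constraint valid for soft scalar masses and trilinear couplings of any size. The SO(10) boundary conditions keep the gluino loop from being too small. Vacuum stability keeps the chargino loop from being too large, for any $\mu$ and any splitting of the stops. A comparison argument for the RGEs gives the smallest correction that unification requires.

Together these yield Eq.~\ref{master}. It confines exact unification with a stable vacuum to $m_Q<50$ TeV and, for the sign of splitting favoured by electroweak symmetry breaking, to $M_3<1$ TeV. Unlike the earlier limits, these do not weaken as $m_{16}$ grows, and they do not rely on the Higgs mass or the relic density. For a gluino beyond the LHC limit, unification at $\mu>0$ in these models requires either a metastable electroweak vacuum or corrections beyond the gluino and chargino loops, of the sizes indicated in Table~\ref{tab3}.

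\end{document}
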